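# The homology of almost all simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform measure on the set of all simplicial complexes on $n$ vertices. For odd $n$ we show that it has a critical dimension. Asymptotically almost surely, over every field, the Betti number in dimension $(n-3)/2$ is asymptotic to $2^n/\sqrt{2\pi n^3}$, and the sum of the others is smaller by a superpolynomial factor. For even $n$ the sum of all the Betti numbers is $O(2^n n^{-5/2}\log^3 n)$.

Both statements come from the phase transition of the Linial–Meshulam model in dimension proportional to $n$, which we locate up to an error $O(\log^3 n/n^2)$.

## 1. Introduction

Let $\Omega_n$ be the set of all simplicial complexes on $[n]=\{1,\dots,n\}$, that is, all families of subsets of $[n]$ closed under passing to subsets. This paper concerns the homology of a complex chosen uniformly from $\Omega_n$.

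The familiar measures on $\Omega_n$ start from a hypergraph whose simplices are selected independently. The *upper model* takes the smallest complex containing this hypergraph, and the *lower model* takes the largest complex contained in it. Suppose the dimension is bounded and the probabilities are powers of $n$. Then, away from certain walls in the parameter space, one Betti number dominates all the others. This *critical dimension* was found by Costa and Farber [CF] in the lower model, and by Farber, Mead and Nowik [FMN] and Farber and Nowik [FN] in the upper model. See also [Ka] for clique complexes, [Kog] for collapsibility, and [FM, BF] for the medial regime.

These measures are concentrated on a negligible part of $\Omega_n$. So they leave open whether the critical dimension belongs to the models or to simplicial complexes in general. We show that it is present in almost all complexes when $n$ is odd. To our knowledge the Betti numbers of the uniform complex have not been estimated before.

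The combinatorial structure of this complex is known from Korshunov's solution of Dedekind's problem [Kor]. Apart from an exponentially small fraction of its faces, it consists of all sets of size less than $k$ and a random half of the sets of size $k$, where $k$ is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. This is the model of Linial, Meshulam and Wallach [LM, MW], in dimension about $n/2$.

The difficulty is that the uniform measure sits at the phase transition of that model. If the $k$-sets are selected with probability $p$, the expected Euler characteristic changes sign at $p=k/n$, which is within $1/(2n)$ of $1/2$. We must therefore find the rank of the boundary matrix with relative error $o(1/n)$.

In fixed dimension the transition was determined by Linial and Peled [LP] through a local limit, which is not available here. The symmetry argument of Kudekar et al. [K+] for erasure codes does apply, but used directly it locates the transition only to within about $1/\log n$.

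Our proof is a recursion on the number of vertices. A convexity property of matroid rank [DRY] compares the complex with one in which the link and the deletion of a vertex are each near their own transition. We then show that the cycles of the link fill a definite fraction of the homology of the deletion. Iterating this narrows the transition to width $n^{-2+o(1)}$. The idea of improving an estimate along a nested family also appears in work on Reed–Muller codes [RP].

## 2. Definitions and statement of results

We write $b_i(Y)=\dim\tilde H_i(Y;\mathbb F)$ for the reduced Betti numbers over a field $\mathbb F$. A property holds *asymptotically almost surely* (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural.

**Theorem 2.1.** *There are constants $c,C>0$ with the following property. Let $Y$ be uniform in $\Omega_n$, and put $M_n=\binom n{\lfloor n/2\rfloor}$. Then a.a.s., simultaneously for all fields:*

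- *$\tilde H_i(Y;\mathbb Z)=0$ unless $\lfloor n/2\rfloor-3\le i\le\lceil n/2\rceil$.*
- *If $n$ is odd and $\ell=(n-3)/2$, then*
$$\Big|b_\ell(Y)-\frac{M_n}{2n}\Big|+\sum_{i\ne\ell}b_i(Y)\le e^{-n^c}M_n .$$
*In particular $b_\ell(Y)\sim 2^n/\sqrt{2\pi n^3}$.*
- *If $n$ is even, then $\sum_i b_i(Y)\le C M_n\log^3 n/n^2$.*

Let $E_{n,k}$ be the set of $k$-element subsets of $[n]$, and put
$$M=\binom nk,\qquad \rho=\frac kn .$$
For $X\subseteq E_{n,k}$ let $Y(X)$ consist of $X$ and all sets of size less than $k$. Its only possibly nonzero Betti numbers are $b_{k-2}$ and $b_{k-1}$, and
$$b_{k-1}-b_{k-2}=|X|-\rho M. \tag{2.1}$$
Let $X_p$ contain each member of $E_{n,k}$ independently with probability $p$.

**Theorem 2.2.** *For $0<\delta<1/2$ there are $c,C,n_0>0$, depending only on $\delta$, with the following property. Let $n\ge n_0$, $\delta n\le k\le(1-\delta)n$ and $\log n\le\omega\le n^c$. Over every field, the complex $Y(X_p)$ satisfies:*

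- *If $p\ge\rho+C\omega^3/n^2$, then $\mathbf E b_{k-2}\le e^{-\omega}M$.*
- *If $p\le\rho-C\omega^3/n^2$, then $\mathbf E b_{k-1}\le e^{-\omega}M$.*
- *For every $p$, $\min\{\mathbf Eb_{k-2},\mathbf Eb_{k-1}\}\le CM\log^3n/n^2$.*

Some comments are in order.

1. The first item of Theorem 2.1 follows at once from [Kor] and duality. The other two items are new.
2. Alexander duality preserves the uniform measure and exchanges the dimensions $i$ and $n-3-i$. The critical dimension is its fixed point. Even $n$, for which there is no fixed point, plays the role of the walls excluded in [FN].
3. Since the theorem holds for all fields at once, for odd $n$ the torsion of each $\tilde H_i(Y;\mathbb Z)$ is generated by at most $2e^{-n^c}M_n$ elements.
4. The largest possible sum of Betti numbers on $n$ vertices is asymptotic to $M_n/2$ [BK]. For odd $n$, almost every complex attains a fraction $(1+o(1))/n$ of this maximum.
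5. For even $n$ we prove only an upper bound, and we expect the truth to be $2^{n/2+o(n)}$. We also do not decide whether the torsion vanishes.

Section 3 sets up the recursion. Section 4 contains two lemmas on invariant subspaces, which are used in Section 5 to show that each step of the recursion gains. Section 6 iterates this gain and proves Theorem 2.2. Section 7 passes to the uniform measure.

## 3. Splitting off a vertex

Fix a field $\mathbb F$. For $X\subseteq E_{n,k}$ let $\mathbb F^X$ be the space of chains supported on $X$. Let $\partial X=\partial(\mathbb F^X)$, let $Z(X)$ be the space of cycles in $\mathbb F^X$, and put
$$\operatorname{cl}X=\{\tau\in E_{n,k}:\partial\tau\in\partial X\}.$$
The space $\partial E_{n,k}=Z(E_{n,k-1})$ has dimension $\rho M$. The two Betti numbers of $Y(X)$ are
$$a(X)=\rho M-\dim\partial X,\qquad z(X)=\dim Z(X).$$

Define
$$A_{n,k}(p)=\mathbf Ea(X_p)/M,\qquad B_{n,k}(p)=\mathbf Ez(X_p)/M,$$
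with the conventions $A=0$ for $p\ge1$ and $B=0$ for $p\le0$. By (2.1), $B(p)\ge p-\rho$.

The Alexander dual of $Y$ is $Y^*=\{\sigma:[n]\setminus\sigma\notin Y\}$, and $b_i(Y)=b_{n-3-i}(Y^*)$; see [BT]. Applying this to $Y(X)$ gives
$$B_{n,k}(p)=A_{n,n-k}(1-p).\tag{3.1}$$

We use Russo's formula
$$\frac d{dp}\mathbf Ef(X_p)=\sum_\tau\mathbf E\big[f(X_p\cup\tau)-f(X_p\setminus\tau)\big].$$
Put $h(p)=\mathbf P(\tau\notin\operatorname{cl}(X_p\setminus\tau))$. This is non-increasing in $p$ and independent of $\tau$, and
$$-A'=h,\qquad B'=1-h,\qquad \mathbf E|E_{n,k}\setminus\operatorname{cl}X_p|=(1-p)h(p)M.\tag{3.2}$$
In particular $A$ and $B$ are convex.

For a vector $t=(t_\tau)$ with nonnegative entries, let $X^t$ contain each $\tau$ independently with probability $1-e^{-t_\tau}$. The next lemma is due to Dughmi, Roughgarden and Yan [DRY]. We include its short proof.

**Lemma 3.1.** *The function $t\mapsto\mathbf Ea(X^t)$ is convex.*

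*Proof.* For any $f$ we have $\frac{\partial}{\partial t_\tau}\mathbf Ef(X^t)=\mathbf E[f(X^t\cup\tau)-f(X^t)]$. So the Hessian is the expectation, over $X=X^t$, of the matrix with entries
$$a(X\cup\tau\cup\tau')-a(X\cup\tau)-a(X\cup\tau')+a(X).$$
This entry is $1$ if $\partial\tau$ and $\partial\tau'$ are nonzero and proportional modulo $\partial X$, and is $0$ otherwise. The matrix is thus block diagonal, with all-ones blocks and a zero block, and so is positive semidefinite. ∎

Write $E_1=E_{n-1,k-1}$ and $E_2=E_{n-1,k}$, so that $|E_1|=\rho M$ and $|E_2|=(1-\rho)M$. Let $A_i,B_i,h_i$ be the functions associated with $E_i$. Put
$$\rho_1=\frac{k-1}{n-1},\qquad\rho_2=\frac k{n-1},\qquad V=Z(E_1)=\partial E_2 .$$
Then $\rho\rho_1+(1-\rho)\rho_2=\rho$ and $\dim V=(1-\rho_1)|E_1|=\rho_2|E_2|$. For $L\subseteq E_1$ and $D\subseteq E_2$ define
$$\pi(L,D)=\dim\big(Z(L)+\partial D\big)-\dim\partial D .$$

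**Lemma 3.2.** *If $X=\{\sigma\cup\{n\}:\sigma\in L\}\cup D$, then $a(X)=a(L)+a(D)-\pi(L,D)$.*

*Proof.* A cycle supported on sets containing $n$ is zero. So discarding the coordinates that contain $n$ is injective on $\partial X$, and it maps $\partial X$ onto $\mathbb F^L+\partial D$. On this last space $\partial$ has image $\partial L$ and kernel $Z(L)+\partial D$. Hence
$$\dim\partial X=\dim\partial L+\dim\partial D+\pi(L,D).$$
The claim follows from $\binom{n-1}{k-1}=\binom{n-2}{k-2}+\binom{n-2}{k-1}$. ∎

Fix $0<\delta<1/2$. In Proposition 3.3 and in Section 5 we assume
$$\delta/2\le\rho_1<\rho_2\le1-\delta/2,\qquad 0<\epsilon\le\delta/8,$$
and we put $p_i=\rho_i+\epsilon$. We let $L\subseteq E_1$ and $D\subseteq E_2$ be independent random sets of densities $p_1$ and $p_2$. Until the end of Section 6, constants depend only on $\delta$, and so does the meaning of "large $n$".

**Proposition 3.3.** *There is a constant $C_1$ such that*
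$$A_{n,k}\Big(\rho+\epsilon+\frac{C_1}{n^2}\Big)\le\rho A_1(p_1)+(1-\rho)A_2(p_2)-\frac{\mathbf E\pi(L,D)}M .$$

*Proof.* Put $u(p)=-\log(1-p)$. For a vertex $v$ let $t^v_\tau=u(p_1)$ if $v\in\tau$, and $t^v_\tau=u(p_2)$ otherwise. By Lemma 3.2 and symmetry, the right side of the claim equals $\mathbf Ea(X^{t^v})/M$ for every $v$.

The average of the $n$ vectors $t^v$ is the constant vector with entry $\bar u=\rho u(p_1)+(1-\rho)u(p_2)$. We have $\rho p_1+(1-\rho)p_2=\rho+\epsilon$ and $p_2-p_1=1/(n-1)$. Since $u''$ is bounded on $[0,1-\delta/4]$, Taylor's formula gives
$$\bar u\le u(\rho+\epsilon)+C_1/n^2 .$$
Hence $1-e^{-\bar u}\le\rho+\epsilon+C_1/n^2$. Now apply Lemma 3.1 and the monotonicity of $A$. ∎

## 4. Invariant subspaces

The first lemma says that a few independent copies of a symmetric random subspace nearly fill a large invariant subspace. Its proof is the usual construction of a Harder–Narasimhan filtration.

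**Lemma 4.1.** *Let a finite group act linearly on a finite-dimensional space $V$. Let $J$ be a random subspace, taking finitely many values, whose law is invariant. Suppose $\mathbf E\operatorname{codim}J\le y\dim V$ with $y<1$. Then there is an invariant subspace $W$ with*
$$\operatorname{codim}W\le\frac{2y}{1+y}\dim V$$
*such that, for independent copies $J_1,\dots,J_r$ of $J$,*
$$\mathbf E\Big[\dim W-\dim\sum_j(J_j\cap W)\Big]\le\Big(\frac{1+y}2\Big)^r\dim V .$$

*Proof.* Put $\lambda=(1-y)/2$, and for a subspace $T$ let
$$g(T)=\mathbf E\dim(J\cap T)-\lambda\dim T .$$
This function takes finitely many values and satisfies $g(T+T')+g(T\cap T')\ge g(T)+g(T')$. So a sum of maximizers is a maximizer. The largest maximizer $W$ is therefore unique, and hence invariant. The bound on its codimension follows from
$$(1-\lambda)\dim W\ge g(W)\ge g(V)\ge(1-y-\lambda)\dim V .$$

For a fixed $T\subseteq W$, adding $J\cap W$ to $T$ raises the dimension by $\dim(J\cap W)-\dim(J\cap T)$. Since $g(T)\le g(W)$, the expected increase is at least $\lambda(\dim W-\dim T)$. Apply this $r$ times. ∎

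Next we show that a random set of simplices nearly spans any invariant quotient of smaller dimension. Part (2) follows the argument of [K+].

It uses Talagrand's inequality [T], in the following form. Let $\mu(p)$ be the probability of an increasing event under the product measure of density $p$. Let $\iota(p)$ be the largest probability that a given coordinate is pivotal. Then, for an absolute constant $c>0$,
$$\mu'\ge c\,\mu(1-\mu)\log(1/\iota).\tag{4.1}$$

**Lemma 4.2.** *Let $n\ge3$ be odd, and let $W\subseteq\partial E_{n,k}$ be an $S_n$-invariant subspace of codimension $xM$. Put $f(p)=\mathbf E\operatorname{codim}(W+\partial X_p)/M$. Then, with an absolute constant $c_0>0$:*

1. *$f(p)\le e^{-p/x}$.*
2. *If $\gamma>0$ and $x+\gamma\le p\le 1$, then $f(p)\le(2/\gamma)\,n^{-c_0\gamma}$.*

*Proof.* We may assume $x>0$.

(1) Choose $xM$ simplices whose boundaries form a basis modulo $W$, and apply a uniformly random permutation to them. The result is again such a basis, and it contains each simplex with probability $x$.

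If $S\supseteq W$, every such basis has at least $\operatorname{codim}S$ members whose boundaries are outside $S$. So at least $x^{-1}\operatorname{codim}S$ simplices have boundary outside $S$. Russo's formula now gives $-f'\ge f/x$, and $f(0)\le1$.

(2) Fix $\tau$, and let $\mu(p)$ be the probability that $\partial\tau\in W+\partial(X_p\setminus\tau)$. Then $-f'=1-\mu$, so $\int_0^1(1-\mu)=x$. As $\mu$ is non-decreasing, this gives $\mu(x+\gamma/2)\ge\gamma/2$.

The event is invariant under the stabilizer of $\tau$. The orbits of this group on $E_{n,k}\setminus\tau$ have sizes $\binom ki\binom{n-k}i$ with $1\le i\le\min(k,n-k)$. These are at least $n/2$, because $n$ is odd. Hence $\iota\le2\mu'/n$.

So either $\mu'\ge\sqrt{n/2}$ or $\iota\le\sqrt{2/n}$. In both cases, using (4.1) in the second, we get
$$\mu'\ge2c_0\,\mu(1-\mu)\log n$$
for a suitable absolute $c_0$. Integrating $\mu'/(\mu(1-\mu))$ from $x+\gamma/2$ to $p$ gives $1-\mu(p)\le(2/\gamma)n^{-c_0\gamma}$. Finally $f(p)=\int_p^1(1-\mu)\le1-\mu(p)$. ∎

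## 5. Filling cycles

We now bound $\mathbf E\pi(L,D)$ from below. The idea is as follows. If $\pi$ were small, there would be a subspace that contains $\partial D$, misses the boundaries of many simplices, and has a short description. An entropy comparison, in the spirit of the container method, rules this out.

Write $\operatorname{Ent}$ for Shannon entropy. If $Q$ is a random subset of a set with at most $M$ elements, then for any $w>0$
$$\operatorname{Ent}(Q)\le2w\,\mathbf E|Q|+e^{-2w}M.\tag{5.1}$$
This is Gibbs' inequality, applied to the law with weights proportional to $e^{-2w|Q|}$.

Fix the constants
$$\theta=\delta/8,\qquad\beta=\theta/128,\qquad\gamma=\delta\beta/8,\qquad\kappa=\tfrac13\min(c_0\gamma,1).$$

**Proposition 5.1.** *There is a constant $c_1>0$ with the following property. Let $n$ be large and even. Let $\log n\le w\le n^{\kappa/2}$, $0<\xi\le1$ and $\theta\xi/16\le\epsilon\le\theta\xi$. Put*
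$$\alpha=A_2(p_2),\qquad y=h_1(\rho_1+\epsilon/2),$$
*and assume:*

(a) *$\alpha\ge e^{-w}$, $\ A_2(\rho_2+\xi)\le\alpha/4$ and $y\le1-\beta$;*

(b) *either $\alpha\ge\xi n^{-\kappa}/4$ or $y\le8n^{-\kappa}/\theta$.*

*Then $\mathbf E\pi(L,D)\ge c_1\alpha M/w^2$.*

*Proof.* Let $L_s\subseteq E_1$ have density $s$ and be independent of $D$. Put $\Pi(s)=\mathbf E\pi(L_s,D)$. For $L'\subseteq E_1$ let
$$N(L')=\{\sigma\in E_1\setminus L':\ \pi(L'\cup\sigma,D)>\pi(L',D)\},$$
and put $\nu(s)=\mathbf E|N(L_s)|/M$. By Russo's formula $\Pi'(s)\ge\nu(s)M$.

Let $r=\lceil4w/\beta\rceil$. If $r\Pi(p_1)\ge\alpha|E_2|/4$ we are done, so assume otherwise. We will show that
$$\nu(s)\ge\frac{c\,\alpha}{\xi w^2}\qquad\text{for all }s\in[\rho_1+\epsilon/2,\ p_1],\tag{5.2}$$
with a constant $c>0$. This interval has length at least $\theta\xi/32$, so the proposition follows by integration.

Fix such an $s$. Let $L^1,\dots,L^r$ be independent copies of $L_s$, independent of $D$. Put $F^j=\operatorname{cl}L^j$ and $N^j=N(L^j)$, and define
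$$S=\partial D+\sum_jZ(L^j),\qquad U=\{\tau\in E_2:\partial\tau\notin S\}.$$
Codimensions are taken in $V$.

*Step 1: the set $U$ is large.* Take a further independent set $D'\subseteq E_2$, of density $q$, such that $D\cup D'$ has density $\min(1,\rho_2+\xi)$. Then $q\le4\xi/\delta$. We have
$$a(D)-\sum_j\pi(L^j,D)\ \le\ \operatorname{codim}S\ \le\ a(D\cup D')+|D'\cap U| .$$
Taking expectations and using (a),
$$q\,\mathbf E|U|\ge\tfrac34\alpha|E_2|-r\Pi(s)\ge\tfrac12\alpha|E_2| .$$
Therefore
$$\mathbf E|U|\ge\frac{\delta^2\alpha}{16\,\xi}M.\tag{5.3}$$

*Step 2: the space $S$ has a short description.* Put $T=\sum_jZ(F^j\setminus N^j)$. We claim that
$$S=T+\partial D.\tag{5.4}$$
The inclusion $\subseteq$ holds because $L^j\subseteq F^j\setminus N^j$.

For the other inclusion, let $\sigma\in F^j\setminus(L^j\cup N^j)$. There is a cycle $z_\sigma\in Z(L^j\cup\sigma)$ with coefficient $1$ at $\sigma$. Since $\sigma\notin N^j$, this cycle lies in $Z(L^j)+\partial D$. These cycles, together with $Z(L^j)$, span $Z(F^j\setminus N^j)$. This proves (5.4).

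The space $Z(F^j)$ has codimension at most $|E_1\setminus F^j|$. By (3.2), its expected codimension is at most
$$(1-s)h_1(s)|E_1|\le y\dim V .$$
Its law is $S_{n-1}$-invariant. Let $W$ be the invariant subspace given by Lemma 4.1, and put $y'=2y/(1+y)$. Then
$$y'\le\min(2y,\ 1-\beta/2),\qquad \operatorname{codim}W\le y'\rho_2|E_2| .$$
Moreover $\sum_jZ(F^j)$ contains a subspace of $W$ whose expected codimension in $W$ is at most $(1-\beta/2)^rM\le e^{-2w}M$.

Write $D=D_0\cup D_1$, with $D_0,D_1$ independent and $D_0$ of density $p_0=\rho_2(1+y')/2$. Both $p_0-y'\rho_2$ and $p_2-p_0$ are at least $\gamma$. In particular $D_1$ has density at least $\gamma$.

Since $n-1$ is odd, Lemma 4.2 applies to $E_2$ and gives
$$\mathbf E\operatorname{codim}(W+\partial D_0)\le\zeta M,\qquad \zeta=\min\big(n^{-2\kappa},\,e^{-1/(4y)}\big).$$
Removing $N^j$ from $F^j$ lowers $\dim Z(F^j)$ by at most $|N^j|$. Hence
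$$\mathbf E\operatorname{codim}(T+\partial D_0)\le\big(\zeta+e^{-2w}+r\nu(s)\big)M .$$

By (5.4) we can choose, by a fixed rule, a set $I\subseteq D_1$ such that
$$S=T+\partial D_0+\partial I,\qquad |I|\le\operatorname{codim}(T+\partial D_0).$$

*Step 3: comparing entropies.* Let $\mathcal G=(L^1,\dots,L^r,D_0)$. Given $\mathcal G$, the space $S$ is determined by $N^1,\dots,N^r$ and $I$. So (5.1) and Step 2 give
$$\operatorname{Ent}(S\mid\mathcal G)\le C\big(w^2\nu(s)+w\zeta+we^{-2w}\big)M .$$

On the other hand, $S$ can take a given value only if $D_1$ avoids the corresponding set $U$. As $D_1$ is independent of $\mathcal G$, this has conditional probability at most $e^{-\gamma|U|}$. Hence
$$\operatorname{Ent}(S\mid\mathcal G)\ge\gamma\,\mathbf E|U| .$$
Together with (5.3), these two bounds yield
$$\alpha/\xi\le C'\big(w^2\nu(s)+w\zeta+we^{-2w}\big).$$

The last two terms are $o(\alpha/\xi)$. For $we^{-2w}$ this follows from $\alpha/\xi\ge e^{-w}$. In the first case of (b),
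$$w\zeta\le n^{-3\kappa/2}=o(\alpha/\xi).$$
In the second case of (b),
$$w\zeta\le w\exp(-\theta n^{\kappa}/32)=o(e^{-w}).$$
This proves (5.2). ∎

## 6. Narrowing the transition

Fix a large $n$. Call a pair $(m,j)$ *admissible* if
$$(1-\delta/2)n\le m\le n,\qquad j\le(1-\delta)n,\qquad m-j\le(1-\delta)n .$$
Such a pair satisfies $\delta/2\le j/m\le1-\delta/2$, and $(m,m-j)$ is admissible as well. If $m-1\ge(1-\delta/2)n$, then so are $(m-1,j)$ and $(m-1,j-1)$.

For $m_0\ge(1-\delta/2)n$, let $\mathcal T(m_0,\xi,\eta)$ denote the statement
$$A_{m,j}(j/m+\xi)\le\eta\quad\text{for all admissible }(m,j)\text{ with }m\ge m_0 .$$
By (3.1), it implies $B_{m,j}(j/m-\xi)\le\eta$ for the same pairs.

**Proposition 6.1.** *There are constants $C_2,C_3\ge1$ with the following property. Let $\log n\le w\le n^{\kappa/3}$ and $\Lambda=\lceil C_2w^3\rceil$. If $C_3\Lambda/n^2\le\xi\le1$ and $e^{-w}\le\eta\le n^{-3}$, then*
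$$\mathcal T(m_0,\xi,\eta)\ \Longrightarrow\ \mathcal T(m_0+2\Lambda,\ \theta\xi,\ 8\eta).$$

*Proof.* Assume $\mathcal T(m_0,\xi,\eta)$. We apply Propositions 3.3 and 5.1 to admissible pairs $(m,j)$ with $m-1\ge m_0$, in place of $(n,k)$, and with $\theta\xi/16\le\epsilon\le\theta\xi$.

Hypothesis (a) of Proposition 5.1 holds whenever $\alpha\ge4\eta$. Its first two inequalities are immediate. For the third, we have $B_1(\rho_1+\epsilon/2)\ge\epsilon/2$ and $B_1(\rho_1-\xi)\le\eta\le\epsilon/4$. By convexity,
$$1-y=B_1'(\rho_1+\epsilon/2)\ge\frac{\epsilon/4}{2\xi}\ge\beta .$$

*Claim.* Let $m_1\ge m_0$, $\epsilon_0\in\{\theta\xi/16,\ \theta\xi/2\}$ and $\phi\ge8\eta$. Suppose hypothesis (b) holds whenever $m-1\ge m_1$, $\epsilon_0\le\epsilon\le2\epsilon_0$ and $\alpha\ge\phi/2$. Then $\mathcal T(m_1+\Lambda,2\epsilon_0,\phi)$ holds.

To prove the claim, fix $m'$ with $m_1+\Lambda\le m'\le n$. For $0\le i\le\Lambda$ put
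$$m^{(i)}=m'-\Lambda+i,\qquad\epsilon_i=\epsilon_0+2C_1i/n^2 .$$
If $C_3$ is large enough then $\epsilon_\Lambda\le2\epsilon_0$. Let $\alpha_i$ be the maximum of $A_{m^{(i)},j}(j/m^{(i)}+\epsilon_i)$ over the admissible pairs $(m^{(i)},j)$.

We have $\alpha_0\le1$. Since $m^{(i)}\ge3n/4$, Proposition 3.3 gives $\alpha_{i+1}\le\alpha_i$.

Suppose that $\alpha_i>\phi$ and that $m^{(i+1)}$ is even. Consider an admissible pair $(m^{(i+1)},j)$, with its value $\alpha=A_2(\rho_2+\epsilon_i)$.

- If $\alpha<\alpha_i/2$, the right side of Proposition 3.3 is at most $(1-\delta/4)\alpha_i$.
- If $\alpha\ge\alpha_i/2$, then Proposition 5.1 applies, and that right side is at most $(1-c_1/(2w^2))\alpha_i$.

So $\alpha_{i+1}\le(1-c_1/(2w^2))\alpha_i$. At least $\lfloor\Lambda/2\rfloor$ of the numbers $m^{(i+1)}$ are even. If $C_2$ is large enough, it follows that $\alpha_\Lambda\le\max(\phi,e^{-w})=\phi$. This proves the claim.

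We use the claim twice. First take $m_1=m_0$, $\epsilon_0=\theta\xi/16$ and $\phi=\xi n^{-\kappa}$. The first case of (b) holds, and we obtain
$$\mathcal T(m_0+\Lambda,\ \theta\xi/8,\ \xi n^{-\kappa}).$$

Then take $m_1=m_0+\Lambda$, $\epsilon_0=\theta\xi/2$ and $\phi=8\eta$. By (3.2) and the statement just obtained,
$$y\le h_1(\rho_1+\theta\xi/4)\le\frac{A_1(\rho_1+\theta\xi/8)}{\theta\xi/8}\le\frac{8n^{-\kappa}}\theta .$$
So the second case of (b) holds, and the claim gives the proposition. ∎

*Proof of Theorem 2.2.* Take $c=\kappa/4$ and $w=\omega+6\log n$. Then $w\le7\omega\le n^{\kappa/3}$ for large $n$.

The statement $\mathcal T(\lceil(1-\delta/2)n\rceil,1,e^{-w})$ is trivial, since $A$ vanishes for $p\ge1$. Starting from it, apply Proposition 6.1 repeatedly until $\xi<C_3\Lambda/n^2$.

Since $\theta\le1/16$, this takes at most $\log n$ rounds. Throughout these rounds
$$\eta\le8^{\log n}e^{-w}\le e^{-\omega}n^{-3},$$
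and $m_0$ increases in total by at most $2\Lambda\log n=o(n)$. So the hypotheses of Proposition 6.1 hold in every round, and at the end $m_0\le n$. We conclude that
$$A_{n,k}(\rho+C\omega^3/n^2)\le e^{-\omega}\qquad\text{for }\delta n\le k\le(1-\delta)n .$$
This is the first item, and (3.1) gives the second.

For the third item take $\omega=2\log n$. Since $|A'|\le1$, we get $B(\rho)=A(\rho)=O(\log^3n/n^2)$. It remains to note that $A$ is non-increasing and $B$ is non-decreasing. ∎

## 7. The homology of the uniform complex

A complex is determined by its antichain of maximal faces. We need the following weak form of Korshunov's description of almost all antichains; see [Kor], and also [JMP].

**Theorem 7.1 (Korshunov).** *For uniform $Y\in\Omega_n$, a.a.s. there is $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ such that every maximal face of $Y$ has $k-1$, $k$ or $k+1$ vertices, and at most $2^{0.51n}$ maximal faces have $k\pm1$ vertices.*

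The maximal faces of size $k$ do not form a uniformly random subset of $E_{n,k}$. We deal with this by proving estimates whose failure probability is extremely small.

**Lemma 7.2.** *Let $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and $X=X_{1/2}$. For large $n$, with probability at least $1-\exp(-2^{0.75n})$, the following both hold.*

1. *Over every field, $a(X)$ and $z(X)$ are within $2^{0.91n}$ of their expectations.*
2. *At most $2^{0.91n}$ sets of size less than $k$ are contained in no member of $X$.*

*Proof.* (1) Only the characteristic of the field matters. Changing the status of one simplex changes $a$ and $z$ by at most $1$. By the bounded differences inequality, for a given field each of them deviates by more than $2^{0.9n}$ with probability at most $2\exp(-2^{0.8n})$. Take a union bound over $\mathbb Q$ and the primes $q\le\exp(2^{0.7n})$.

Now let $q$ be a larger prime, and let $X$ be arbitrary. Let $R$ be the rational rank of the boundary matrix of $X$. By Hadamard's inequality, a nonzero $R\times R$ minor has absolute value at most $k^{M/2}$. If the rank modulo $q$ is $R-i$, then $q^i$ divides this minor, so $i\le2^{0.31n}$. The estimate over $\mathbb F_q$ therefore follows from the one over $\mathbb Q$.

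(2) Call a set *uncovered* if it lies in no member of $X$, and let $u$ be the number of uncovered $(k-1)$-sets. Then
$$\mathbf Eu\le2^n\,2^{-(n-k+1)}\le2^{0.51n},$$
and one simplex changes $u$ by at most $n$. So $u\le2^{0.9n+1}$, except with probability at most $\exp(-2^{0.8n}/n^2)$.

Every $(k-1)$-set containing an uncovered set is itself uncovered. By double counting, the proportion of uncovered sets of any size less than $k$ is at most $u/\binom n{k-1}$. Their total number is thus at most $2^nu/\binom n{k-1}\le2^{0.91n}$. ∎

*Proof of Theorem 2.1.* By Theorem 7.1, a.a.s. $Y$ has no face with more than $\lceil n/2\rceil+1$ vertices. The dual $Y^*$ is also uniform, so the same holds for it. This means that $Y$ contains every set of size at most $\lfloor n/2\rfloor-2$. The first item follows.

Let $Y$ and $k$ be as in Theorem 7.1, and let $X$ be the set of maximal faces of $Y$ of size $k$. A given pair $(k,X)$ arises from at most
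$$(2^n+1)^{2^{0.51n}}=\exp\big(o(2^{0.75n})\big)$$
such complexes. Also $|\Omega_n|\ge2^{M_n}$, which is the number of subsets of $E_{n,k}$. Hence a.a.s. $X$ satisfies both conclusions of Lemma 7.2.

In that case $Y$ and $Y(X)$ differ in at most $2^{0.92n}$ faces. Adding one face to a complex changes one Betti number by $1$. So, over every field,
$$\big|b_{k-2}(Y)-A_{n,k}(\tfrac12)M_n\big|+\big|b_{k-1}(Y)-B_{n,k}(\tfrac12)M_n\big|+\sum_{i\ne k-2,\,k-1}b_i(Y)\le2^{0.93n}.$$

Apply Theorem 2.2 with $\delta=1/3$. Let $c'$ be the exponent it provides; its proof gives $c'<1/3$. There are three cases.

- If $n$ is even then $\rho=1/2$, and $A(\frac12)=B(\frac12)=O(\log^3n/n^2)$.
- If $k=(n-1)/2$ then $\frac12=\rho+\frac1{2n}$. Taking $\omega=n^{c'}$ gives $A(\frac12)\le e^{-n^{c'}}$, and (2.1) gives $B(\frac12)=\frac1{2n}+A(\frac12)$. The dominant dimension is $k-1=(n-3)/2$.
- If $k=(n+1)/2$ then $\frac12=\rho-\frac1{2n}$. Now $B(\frac12)\le e^{-n^{c'}}$ and $A(\frac12)=\frac1{2n}+B(\frac12)$. The dominant dimension is $k-2=(n-3)/2$.

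The remaining two items follow, with $c=c'/2$. The asymptotic formula for $b_\ell$ follows from $M_n\sim2^n\sqrt{2/(\pi n)}$. ∎
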